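\documentclass[article]{elsarticle}

\usepackage{hyperref}
\usepackage{amsmath,amssymb}

\journal{arXiv}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\as}{\tilde\alpha_s}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ImV}{{\rm Im}V}
\newcommand{\ReV}{{\rm Re}V}

\begin{document}

\begin{frontmatter}

\title{An imaginary string tension in the complex heavy-quark potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauss law parametrizations of the in-medium heavy-quark potential are built so that its imaginary part levels off at large distance. We show that in a hot, weakly coupled gluonic medium this is incompatible with a gapped magnetic sector. Within the Langevin theory that governs distances beyond the color mean free path we prove, at every lattice coupling, that $-\ImV(r)$ rises linearly unless the medium retains a power-law memory of local disturbances. A standard static screening condition excludes such a memory, and on coarse lattices the linear rise holds without any assumption. The constants in our bound do not depend on the cutoff. For a gapped continuum theory the imaginary part then has Cornell asymptotics, with a tension of order $g^6T^2\ln(1/g)$. We match it to the HTL potential in a formula that requires the Debye mass and one temperature independent number.
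\end{abstract}

\end{frontmatter}

\section{Introduction}

Two test charges placed far apart in a plasma are expected to stop noticing each other. For their free energy this is the content of Debye screening. A heavy quark and antiquark that evolve in real time are described by a complex potential $V(r)$ \cite{Laine}, and the same expectation has been extended to its imaginary part. In hard thermal loop (HTL) perturbation theory $\ImV$ indeed tends to a constant, the sum of the damping rates of two isolated quarks \cite{Laine,Beraudo}.

This plateau has become a design principle for non-perturbative descriptions. Burnier and Rothkopf \cite{BR} combined a generalized Gauss law with the HTL permittivity, obtained both parts of the potential from one parameter $m_D(T)$, and used the result to extract a Debye mass in a gluonic medium. The saturation of their string term was a main advantage over the model of Ref.~\cite{Thakur}. The improved Gauss law model \cite{LR} enforces saturation with an infrared regulator, and a related construction is given in Ref.~\cite{Guo}. In these works the response of the string to the medium is modeled.

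First-principles results have not settled the large distance behavior. The calculation beyond leading order of Ref.~\cite{CMS} is controlled for $1/T\ll r\ll 1/m_D$. Arnold and Yaffe \cite{AY} found a $1/r$ term in the real-time Wilson loop beyond the color mean free path, but their expansion requires $r\ll1/g^2T$. Classical simulations \cite{LPT,BKS} cover a finite range of $r$. A recent lattice study of quarkonium widths \cite{Larsen} keeps both a constant and a linear continuation of $\ImV$ and counts the difference as a systematic error. The closest precedent for our result is the linear rise obtained from string saddle points in strongly coupled ${\cal N}=4$ super Yang-Mills theory \cite{AKT,CS}.

Here we derive the string part of $\ImV$ for $SU(N)$ Yang-Mills theory at high temperature. We start from B\"odeker's effective theory \cite{Bodeker}, which contains the non-perturbative physics of the scale $g^2T$, and treat its full nonlinear dynamics. Our main result, Eq.~\eqref{Eq:Main}, is a lower bound on $-\ImV$ that is linear in $r$. It holds at any lattice coupling at which the medium forgets a local disturbance faster than the inverse cube of time. This is a weak dynamical form of the magnetic mass gap. We do not prove that gap in the continuum limit. Given the gap, the plateau of Refs.~\cite{BR,LR} is only an intermediate regime, and we obtain the form that replaces it.

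\section{The static in-medium potential beyond the Debye length}\label{Sec:Pot}

We consider $SU(N)$ gauge theory without light quarks and write $\as=g^2C_F/4\pi$. The potential is read off from the late time behavior $W(t,r)\sim e^{-iV(r)t}$ of the thermal real-time Wilson loop in the fundamental representation. In this section we collect the known effective descriptions that we need.

At momenta $g^2T\ll k\ll T$ the medium responds linearly. The color distribution $w$ of hard gluons moving in direction $\vec v$ obeys \cite{Bodeker,AY}
\beq
(\partial_t+\vec v\cdot\vec\nabla+C)\,w=\vec v\cdot\vec E,\qquad j^0=m_D^2\langle w\rangle_{\vec v},
\eeq
with the leading-log collision operator
\beq
Cw(\vec v)=\gamma\left[w(\vec v)-\frac4\pi\Big\langle\frac{(\vec v\cdot\vec v')^2\,w(\vec v')}{\sqrt{1-(\vec v\cdot\vec v')^2}}\Big\rangle_{\vec v'}\right],\qquad \gamma=\frac{Ng^2T}{4\pi}\ln\frac1g .
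\eeq
Its eigenvalues on the spherical harmonics are $\gamma_0=0$, $\gamma_1=\gamma$, $\gamma_2=3\gamma/8$, and so on. For $\vec E=-\vec\nabla A_0$ the combination $w+A_0$ has the source $-i\omega A_0$. The self-energy is therefore $m_D^2[1+i\omega\Sigma(k)+O(\omega^2)]$, where \cite{AY}
\beq
\Sigma(k)=\big\langle(i\vec v\cdot\vec k+C)^{-1}\big\rangle_{\vec v}
=\frac{3}{k^2}\left(\gamma_1+\cfrac{b_2k^2}{\gamma_2+\cfrac{b_3k^2}{\gamma_3+\cdots}}\right),\quad b_n=\frac{n^2}{4n^2-1}.
\eeq
The fluctuation-dissipation relation turns this into the static permittivity
\beq
\varepsilon^{-1}(k)=\frac{k^2}{k^2+m_D^2}-2iT\,\frac{m_D^2k^2\,\Sigma(k)}{(k^2+m_D^2)^2}.
\eeq
Applied to a Coulomb charge it gives
\begin{align}
V_C(r)&=-\as\Big[m_D+\frac{e^{-m_Dr}}{r}+iT\Phi(r)\Big],\label{Eq:VC}\\
\Phi(r)&=\frac{4m_D^2}{\pi}\int_0^\infty dk\,\frac{k^2\,\Sigma(k)}{(k^2+m_D^2)^2}\Big(1-\frac{\sin kr}{kr}\Big).\notag
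\end{align}
For $k\gg\gamma$ we have $\Sigma=\pi/2k$, which returns the HTL potential of Ref.~\cite{Laine}. For $k\ll\gamma$ we have $\Sigma=3\gamma/k^2$, so that at $r\gg1/\gamma$
\beq
-\ImV_C(r)={\rm const}-\frac{2\as T}{\sigma_c\,r},\qquad \sigma_c=\frac{m_D^2}{3\gamma}.\label{Eq:Coul}
\eeq
This is the term through which Ref.~\cite{AY} defines the color conductivity $\sigma_c$.

Linear response fails at $r\sim1/g^2T$. For all $k\ll\gamma$, however, the gauge field in temporal gauge follows B\"odeker's equation \cite{Bodeker}
\beq
\sigma_c\,\partial_t\vec A=-\vec D\times\vec B+\vec\zeta,\qquad
\langle\zeta_i^a(x)\zeta_j^b(x')\rangle=2\sigma_cT\,\delta_{ij}\delta^{ab}\delta^{(4)}(x-x').\label{Eq:Bodeker}
\eeq
This theory is ultraviolet finite and covers the longitudinal modes as well \cite{ASY}. With a corrected $\sigma_c$ it remains valid at next-to-leading log order, where it is matched by means of real-time Wilson loops \cite{AY}. Shorter scales contribute perimeter terms. Hence for $r\gg1/\gamma$
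\beq
-\ImV(r)={\rm const}+\Gamma(r),\qquad \Gamma(r)=-\lim_{t\to\infty}\frac1t\ln W(t,r),\label{Eq:Match}
\eeq
with $W$ from now on evaluated in the theory \eqref{Eq:Bodeker}. No further approximation is made in the next two sections.

\section{The in-medium string from center symmetry}\label{Sec:String}

We regularize Eq.~\eqref{Eq:Bodeker} on a periodic lattice of $L^3$ sites with spacing $a$, as is done for the sphaleron rate \cite{Moore}, and keep time continuous. The links $U_l\in SU(N)$ have the equilibrium distribution
\beq
d\mu\propto e^{-S}\prod_l dU_l,\qquad S=-\frac{\beta}{N}\sum_p{\rm Re}\,\tr U_p,\qquad \beta=\frac{2N}{g^2Ta}.
\eeq
Let $\nabla_l^a$ be the derivative along $U_l\to e^{i\theta t^a}U_l$, with $\tr t^at^b=\delta^{ab}/2$. The noise average of an observable $f$ at time $t$, as a function of the initial links, is $e^{-tH}f$ with
\beq
H=\nu\sum_{l,a}(\nabla_l^a)^\dagger\nabla_l^a,\qquad \nu=\frac{g^2T}{\sigma_c\,a}.
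\eeq
The adjoint refers to the scalar product $(f,f')=N^{-1}\int d\mu\,\tr f^\dagger f'$ of matrix valued functions.

We place the quarks at sites $x$ and $y$, separated by $R=r/a\le L/2$ links along the first axis, and call $\psi$ the straight Wilson line between them. In temporal gauge
\beq
W(t,r)=(\psi,e^{-tH}\psi),\qquad(\psi,\psi)=1.\label{Eq:W}
\eeq
By the spectral theorem $W$ is positive and the limit in Eq.~\eqref{Eq:Match} exists. It is the lowest energy of $H$ contained in $\psi$. Since each link of $\psi$ contributes $\nu C_F$ to the mean energy,
\beq
\Gamma(r)\le(\psi,H\psi)=\nu C_FR.\label{Eq:Upper}
\eeq
The imaginary part thus grows at most linearly. It is the energy of a pair of color sources for the Hamiltonian $H$, and the question is whether $H$ confines them.

The mechanism is easiest to see on a coarse lattice. Let $\Lambda_1,\dots,\Lambda_R$ be the sets of links that cross the $R$ planes lying between the quarks. Multiplying all links of one $\Lambda_k$ by $z=e^{2\pi i/N}$ leaves $\mu$ and $H$ invariant and multiplies $\psi$ by $z$. We may therefore restrict $H$ to functions $f$ that acquire the factor $z$ under each of these $R$ transformations. The thermal average of such an $f$ over $\Lambda_k$, at fixed values of all other links, equals $z$ times itself and vanishes.

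We now use the Bakry-\'Emery criterion \cite{BE}. If a measure $e^{-S}$ on a compact connected manifold satisfies ${\rm Ric}+{\rm Hess}\,S\ge\lambda>0$, then $\langle|\nabla f|^2\rangle\ge\lambda\langle|f|^2\rangle$ for all $f$ of zero mean. In our normalization $SU(N)$ has ${\rm Ric}=N/4$. A plaquette that meets $\Lambda_k$ contains two of its links. If they move along geodesics with velocities $X$ and $X'$, where $|X|^2=2\,\tr X^2$, the second derivative of ${\rm Re}\,\tr U_p$ is bounded in modulus by
\beq
\tfrac12|X|^2+|X||X'|+\tfrac12|X'|^2\le|X|^2+|X'|^2.
\eeq
Every link lies in four plaquettes, so the criterion applies to $\Lambda_k$ with $\lambda=N/4-4\beta/N$, whatever the other links are. The $\Lambda_k$ are disjoint and their contributions to $(f,Hf)$ add. We obtain, for $\beta<N^2/16$ and any volume,
\beq
\nu\Big(\frac N4-\frac{4\beta}{N}\Big)\frac ra\;\le\;\Gamma(r)\;\le\;\nu C_F\,\frac ra.\label{Eq:Coarse}
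\eeq
The reduction to single layers goes back to Durhuus and Fr\"ohlich \cite{DF}, see also Ref.~\cite{Chatterjee}, and the curvature estimate follows Refs.~\cite{SZZ,CNS}. The area laws proved in Refs.~\cite{DF,Chatterjee,CNS} concern loops in the equilibrium ensemble, which here are purely spatial loops.

\section{Bounding the imaginary part at arbitrary lattice coupling}\label{Sec:Bound}

The continuum limit lies at $\beta\to\infty$, where Eq.~\eqref{Eq:Coarse} is of no use. We need an argument that refers only to physical lengths and times. It proceeds in three steps. We compare $H$ to a dynamics with strict causality, show that the memories of distant regions multiply, and use center symmetry to require memory all the way from $x$ to $y$. Block updates and causal chains are standard tools for spin systems \cite{Martinelli}.

We assign each link to the site from which it starts and measure distances in lattice units with the maximum norm. A \emph{cube} $b$ is the set of $3d^3$ links starting in a cube of $d^3$ sites, and is labeled by its lowest corner. Let $H_b$ be the part of $H$ with $l\in b$. For a time $\tau>0$, the operator $P_b=e^{-\tau H_b}$ evolves $b$ with the Langevin equation while all other links are frozen. Both $d$ and $\tau$ are arbitrary. Each link lies in $d^3$ cubes and $1-e^{-u}\le u$, so
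\beq
\tilde H\equiv\frac{1}{\tau d^3}\sum_b(1-P_b)\;\le\;\frac1{d^3}\sum_bH_b=H.\label{Eq:Compare}
\eeq
The operator $\tilde H$ generates a simple process. Every cube carries an independent Poisson clock of rate $1/\tau d^3$ and is updated by $P_b$ when its clock rings. On average each link thus evolves at its physical speed. We run this process for a time $s\tau$, with $s$ a positive integer, and set $K=e^{-s\tau\tilde H}$.

Two sets of links \emph{touch} if their distance is at most one. An update depends only on links that touch its cube, so updates that do not touch commute. Cubes touch when their corners are within distance $d$, and hence a cube touches at most $27d^3$ cubes. A \emph{chain} is a time ordered sequence of updates in which each touches the previous one. The \emph{future} $F(B)$ of a set of links $B$ consists of all updates on chains whose first member touches $B$. The updates outside $F(B)$ neither read nor change $B$, and can all be carried out before those in $F(B)$.

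We can now quantify memory. Start the process from two configurations $U,U'$ that differ only in one cube $c$. Record the clock times, the outcomes of the updates outside $F(c)$, and the configuration at time $s\tau$. If $p_U$ is the probability distribution of this record, we define
\beq
\chi(s)=\sup_{U,U'}\int|dp_U-dp_{U'}|.\label{Eq:Memory}
\eeq
The first two entries of the record have the same distribution for $U$ and $U'$. Thus $\chi(s)$ measures how well the final state reveals the initial disturbance to someone who knows the history outside its causal future. It is a property of the medium alone and makes no reference to the quarks.

For the second step we set $j=200s$ and $m=4j$, and tile the lattice with \emph{boxes} $B$ of side $M=md$. We take $L\ge4M$ to be a multiple of $2M$. Let $\hat B$ be the concentric region of side $2M$. Sorting the boxes by the parities of their three coordinates gives eight classes, and within a class the $\hat B$ are disjoint.

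We call $B$ \emph{good} if no chain of $j$ updates has all its corners in $\hat B$. A given sequence of $j$ cubes is realized on average $(s/d^3)^j/j!$ times. There are at most $8m^3d^3(27d^3)^{j-1}$ relevant sequences, so
\beq
{\rm Prob}(B\text{ not good})\le m^3\frac{(27s)^j}{j!}\le m^3\Big(\frac{27e}{200}\Big)^j\le64j^3e^{-j}<10^{-78}.\label{Eq:Bad}
\eeq
For a good box the corners of the updates in $F(B)$ lie within $(j-1)d$ of $B$. Those of all updates connected to them by a chain from the past lie within $(2j-2)d$. All links that any of these updates read or change are therefore inside $\hat B$.

Let $\Pi_B$ be the Haar average over the links of $B$, and put $\Delta_B=1-\Pi_B$. These operators commute with each other. For a set of boxes ${\cal S}$ we write $\Pi_{\cal S}$ and $\Delta_{\cal S}$ for their products. In the supremum norm $\|\cdot\|$ on functions of the links, $\Pi_B$ is bounded by one and $\Delta_B$ by two. We claim that for boxes of a single class
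\beq
\|\Delta_{\cal S}Kf\|\le\eta^{|{\cal S}|}\|f\|,\qquad \eta=m^3\chi(s)+2\cdot10^{-78}.\label{Eq:Product}
\eeq

To see this, fix $U$ and an alternative value $U'_B$ for the links of each $B\in{\cal S}$. Let $U^{\cal A}$ be the configuration that takes the alternative values on the boxes in ${\cal A}\subset{\cal S}$. Then $\Delta_{\cal S}Kf(U)$ is the Haar average over the $U'_B$ of
\beq
D=\sum_{{\cal A}\subset{\cal S}}(-1)^{|{\cal A}|}\,Kf(U^{\cal A}).
\eeq
Condition on the clocks, and fix one of the two values in each box that is not good. Carry out first the updates that lie in the future of no good box of ${\cal S}$. Their outcomes do not depend on which values were chosen in the good boxes. Given these outcomes, the futures $F(B)$ of the good boxes act independently in disjoint regions. The alternating sum of the final distributions is then a product of signed measures, one for each good box. Let $X_B$ be the $L^1$ norm of the factor belonging to $B$. For a box that is not good put $X_B=2$, which accounts for the sum over its two values. We get
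\beq
|D|\le\|f\|\,\Big\langle\prod_{B\in{\cal S}}X_B\Big\rangle,
\eeq
with the average taken over clocks and noise.

By the locality shown below Eq.~\eqref{Eq:Bad}, $X_B$ depends only on the initial links, clocks and noise in $\hat B$. The average therefore factorizes. The event that $B$ is not good contributes less than $2\cdot10^{-78}$ to $\langle X_B\rangle$. The remaining contribution is at most the $L^1$ distance between the records started from $U$ and $U^{\{B\}}$, taken with $F(B)$ in place of $F(c)$. We pass from $U$ to $U^{\{B\}}$ by changing the $m^3$ cubes $c$ that tile $B$ one at a time. Since $F(c)\subset F(B)$, the record for $B$ is contained in that for $c$, and each change costs at most $\chi(s)$. This proves Eq.~\eqref{Eq:Product}.

An arbitrary set of boxes has at least one eighth of its members in one class. For $\eta\le1$ we thus have in general
\beq
\|\Delta_{\cal S}Kf\|\le\big(2\eta^{1/8}\big)^{|{\cal S}|}\,\|f\|.\label{Eq:General}
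\eeq

In the third step the quarks enter. We call $f$ \emph{covariant} if it transforms like the Wilson line, $f\to g_xfg_y^\dagger$, under gauge transformations. The operators $H$, $K$ and $\Pi_B$ preserve this property. For a covariant $f$ we insert $1=\prod_B(\Delta_B+\Pi_B)$ and write
\beq
Kf=\sum_{\cal X}\Delta_{\cal X}\Pi_{{\cal X}^c}Kf,\label{Eq:Expand}
\eeq
where ${\cal X}$ runs over all sets of boxes. Each term is covariant and depends only on the links in ${\cal X}$. Suppose that these links do not connect $x$ to $y$. Consider the gauge transformation equal to $z$ at $x$ and at all sites that they connect to $x$, and equal to one elsewhere. It changes no link in ${\cal X}$, yet it multiplies the term by $z$. The term must vanish.

We position the tiling so that all six links at $x$ belong to one box $B_0$, and regard each box as adjacent to its 26 neighbors. In a surviving term, the connected component ${\cal S}$ of ${\cal X}$ containing $B_0$ includes a path from $x$ to $y$. It therefore has at least $n_0=\lceil R/M\rceil$ boxes. Summing over all ${\cal X}$ with the same ${\cal S}$ gives the exact identity
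\beq
Kf=\sum_{\substack{{\cal S}\ni B_0\ {\rm connected}\\ |{\cal S}|\ge n_0}}\Pi_{\partial{\cal S}}\,\Delta_{\cal S}Kf,
\eeq
where $\partial{\cal S}$ denotes the boxes outside ${\cal S}$ that are adjacent to it. A connected set of $n$ boxes can be traversed from $B_0$ in fewer than $2n$ steps along a spanning tree, so there are at most $26^{2n}$ of them. With Eq.~\eqref{Eq:General} we find
\beq
\|Kf\|\le\sum_{n\ge n_0}q^n\,\|f\|,\qquad q=1352\,\eta^{1/8}.
\eeq

If $s^3\chi(s)\le10^{-40}$, then $\eta<10^{-31}$ and $q<1/(2e)$. The sum is then at most $2q^{n_0}\le e^{-R/M}$. By iteration, $(f,K^nf)$ decays at least like $e^{-nR/M}$ for every bounded covariant $f$. Such functions are dense among the covariant ones, and $K$ is positive and self-adjoint. Hence $\tilde H\ge R/(Ms\tau)$ on covariant functions, and by Eq.~\eqref{Eq:Compare} the same holds for $H$. Inserting $M=800sd$ and using Eq.~\eqref{Eq:W}, we arrive at our main result. \emph{For any $N\ge2$ and any $\beta$, if $s^3\chi(s)\le10^{-40}$ for one choice of $d$, $\tau$ and $s$, then for all $t\geq0$ and all $r\le aL/2$}
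\beq
W(t,r)\le e^{-\sigma_0rt},\qquad \Gamma(r)\ge\sigma_0\,r,\qquad\sigma_0=\frac{1}{800\,s^2\,\tau\,ad}.\label{Eq:Main}
\eeq

The bound involves only the physical length $ad$ and the time $\tau$. Its numerical constants are independent of $\beta$, $N$ and the volume, and we have not tried to optimize them. Read in reverse, it says that a saturating imaginary part forces $\chi(s)>10^{-40}s^{-3}$ in large volumes, for every $s$, $d$ and $\tau$. \emph{A plateau in $\ImV$ requires a medium with power-law memory.} Any exponential decay of $\chi$, however slow, rules it out. This also explains why the linear term is invisible in perturbation theory, where the magnetic gluons are massless.

A purely static screening property already suffices for exponential decay. Let $\mu_b$ be the equilibrium distribution of a cube at fixed exterior links. Take two exteriors that differ on a single link $l$, and draw one sample from each $\mu_b$ jointly, so as to minimize the mean number of links on which the samples differ. Let $k_l$ be the supremum of this number over all such exteriors. The Dobrushin-Shlosman condition \cite{DS} is
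\beq
\sum_{l\notin b}k_l<3d^3\quad\text{for some }d.\label{Eq:DS}
\eeq
Only $O(d^2)$ terms are nonzero. The condition thus holds for large $d$ whenever the $k_l$ stay bounded, that is, whenever the influence of a boundary link is screened.

The passage to dynamics is the usual coupling argument \cite{AH,BD}. Run two copies with the same clocks, coupling each update so as to minimize the mean number of differing links. Suppose first that each update draws a fresh sample from $\mu_b$. A single differing link is then removed at rate $1/\tau$. By translation and cubic symmetry, it creates new differences at a rate of at most $\sum_lk_l/(3d^3\tau)$. The net rate is negative by Eq.~\eqref{Eq:DS}. For $\tau\to\infty$ the distribution produced by $P_b$ converges to $\mu_b$ in $L^1$, uniformly in the initial links, because it describes a non-degenerate diffusion on a compact connected manifold. Only finitely many cubes touch a given link, so for a large finite $\tau$ the net rate is still below $-\kappa/\tau$ with some $\kappa>0$. The triangle inequality extends this rate per differing link to any number of differences. The copies share all updates outside $F(c)$, and their records differ only if their final configurations do. Therefore
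\beq
\chi(s)\le6d^3e^{-\kappa s}
\eeq
in every volume. At any $\beta$ where Eq.~\eqref{Eq:DS} holds, $\Gamma(r)$ is thus bounded from above and below by positive multiples of $r$.

\section{The complex potential and its match to HTL}

Three-dimensional Yang-Mills theory is known from simulations to have a mass gap of order $g^2T$ in the continuum \cite{Teper}, and its magnetic fields are expected to relax on the time scale $\sigma_c/(g^2T)^2$ \cite{Bodeker}. In this section we assume the gap in the following form: the condition on $\chi(s)$ is met in large volumes as $a\to0$, for some fixed values of $s$ and of
\beq
\hat d=g^2T\,ad,\qquad\hat\tau=(g^2T)^2\tau/\sigma_c.
\eeq

After a rescaling of the field, Eq.~\eqref{Eq:Bodeker} contains only the length $1/g^2T$ and the diffusion constant $1/\sigma_c$. As the theory is ultraviolet finite, its potential must take the form
\beq
\Gamma(r)={\rm const}-\frac{2\as T}{\sigma_c\,r}+\frac{(g^2T)^2}{\sigma_c}\,h(g^2Tr),\label{Eq:Scaling}
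\eeq
where we have separated the tree level term \eqref{Eq:Coul}. The function $h$ depends only on $N$, and $xh(x)\to0$ for $x\to0$. We define the imaginary string tension as $\sigma_I=\liminf_{r\to\infty}\Gamma(r)/r$, with the continuum limit taken last as for the vacuum tension. Scaling and Eq.~\eqref{Eq:Main} give
\beq
\sigma_I=c_N\frac{(g^2T)^3}{\sigma_c}=3c_N\frac{g^6T^3\gamma}{m_D^2},\qquad c_N\ge\frac1{800\,s^2\hat\tau\hat d}>0.\label{Eq:Tension}
\eeq
With the leading order value $m_D^2=Ng^2T^2/3$ this becomes
\beq
\sigma_I=\frac{9c_N}{4\pi}\,g^6T^2\ln\frac1g.
\eeq
Like the coefficient of the sphaleron rate, $c_N$ is a pure number that applies at all sufficiently high temperatures.

Eqs.~\eqref{Eq:VC} and \eqref{Eq:Scaling} agree in the window $1/\gamma\ll r\ll1/g^2T$. Adding them and subtracting their common part yields
\beq
V(r)=-\as\Big[m_D+\frac{e^{-m_Dr}}{r}\Big]-i\as T\,\Phi(r)-i\,\frac{3g^4T^2\gamma}{m_D^2}\,h(g^2Tr).\label{Eq:Full}
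\eeq
An additive constant in $h$ is beyond the accuracy of the other terms. Because the loop \eqref{Eq:W} is real and positive, the magnetic string does not contribute to $\ReV$ at this order. The Debye mass can therefore still be fitted to the real part, as proposed in Ref.~\cite{BR}, and it then sets the scale of the string term in $\ImV$. For practical use one may take $h(x)=c_Nx$, so that the last term becomes $-i\sigma_Ir$. Like the Cornell potential in vacuum, this choice is an interpolation between the two limits.

The imaginary part now passes through four regimes. It rises as in HTL up to $r\sim1/m_D$, and then approaches the value $\as T$ in modulus as $1/r^2$. Beyond $1/\gamma$ the approach slows to $1/r$. Beyond $1/g^2T$ the linear term controls the slope. It overtakes the HTL plateau at $r\sim1/(g^4T\ln(1/g))$, so at weak coupling the plateau is a good approximation over a long range. The parametrizations of Refs.~\cite{BR,LR} are bounded in $r$ for every $m_D$ and cannot describe the last regime.

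There is no conflict with deconfinement. The free energy saturates because the center symmetry acting on Polyakov loops is broken. The transformations used above act on spatial links, and the corresponding symmetry is the one responsible for the area law of spatial loops at high temperature. Light quarks break it explicitly, and in their presence we expect the linear rise to end at a finite distance.

\section{Conclusion}

We have derived the large distance behavior of the imaginary part of the static potential from the effective theory of a hot gluonic medium, without modeling the response of the string. At any lattice coupling, either $-\ImV$ grows linearly with distance or the medium has a power-law memory. The linear rise is proven outright for $\beta<N^2/16$, and at every coupling at which the static condition \eqref{Eq:DS} holds. For a gapped continuum theory it leads to the tension \eqref{Eq:Tension} and to the potential \eqref{Eq:Full}. This formula needs no infrared regulator, contains the HTL result, and extends past the magnetic length, where the saturation built into the Gauss law models fails.

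The continuum statement rests on the magnetic gap in the form stated above, which we have assumed. The reduction to Eq.~\eqref{Eq:Bodeker} requires weak coupling, so we make no quantitative claim near $T_c$ and have not compared to lattice data there. We also have not determined $c_N$. By Eq.~\eqref{Eq:W} it can be measured from the autocorrelation of a Wilson line in a three-dimensional Langevin simulation, with no analytic continuation.

\end{document}
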